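\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\CA}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\fB}{\mathfrak B}
\newcommand{\ff}{\mathfrak f}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
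\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Invariant manifolds in dimensions two to four]{Invariant manifolds of traveling waves of Gross--Pitaevskii type equations in the energy space in dimensions two, three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct $C^k$ center-stable, center-unstable and center manifolds, in the energy space, for every spectrally unstable subsonic traveling wave of the Gross--Pitaevskii equation in dimensions two, three and four. Any polynomial nonlinearity of at most energy-critical growth is allowed, and no decay or non-degeneracy is assumed. This extends the three-dimensional theorem of Jin, Lin and Zeng. We also show that each manifold is locally unique if and only if the wave is orbitally stable within it, and we verify this for isolated, possibly degenerate, ground states. The equation is never cut off. The manifolds are selected by a condition at a smoothed exit time.
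\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{NLS}
iu_t+\Delta u+f(|u|^2)u=0,\qquad u:\R\times\R^N\to\mathbb C,\qquad N\in\{2,3,4\},
\end{equation}
with $|u|\to1$ at infinity. Here $f$ is a real polynomial of degree $\nu$ with
\[
f(1)=0,\qquad f'(1)=-1,\qquad (N-2)\nu\le2 .
\]
The Gross--Pitaevskii equation (GP) is the case $f(s)=1-s$. After rescaling, the cubic--quintic equation is included for $N=2,3$. The cases $(N,\nu)=(3,2)$ and $(4,1)$ are energy-critical. The energy is $\frac12\int|\nabla u|^2+V(|u|^2)$, where $V(s)=\int_s^1f$, and the energy space is
\[
X_0=\{u\in H^1_{loc}:\nabla u\in L^2,\ 1-|u|^2\in L^2\},
\]
with the distance
\[
d_0(u,v)=\|u-v\|_{L^2(|x|<1)}+\|\nabla u-\nabla v\|_{L^2}+\big\||u|^2-|v|^2\big\|_{L^2}.
\]
For the Cauchy problem of (GP) in $X_0$ see \cite{G1,G2,KOPV}.

Traveling waves of velocity $c$ are the equilibria of \eqref{NLS} written in the moving frame,
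\begin{equation}\label{eq}
u_t=i\Delta u+c\cdot\nabla u+if(|u|^2)u .
\end{equation}
Throughout, $|c|<\sqrt2$ and $U\in X_0$ is a nonconstant bounded equilibrium of \eqref{eq}. For (GP) boundedness is automatic \cite{BGS}. After the work of B\'ethuel and Saut \cite{BS}, such waves were found at every speed in $(0,\sqrt2)$ by Mari\c s \cite{M} for $N\ge3$ and by Gui, Lai, Qin and Wei \cite{GLQW} for $N=2$. We study the flow near
\[
\CM=\{e^{i\alpha}U(\cdot+y):\alpha\in\R,\ y\in\R^N\}.
\]
A set or a function is called \emph{symmetric} if it is invariant under translations and constant phase rotations.

Jin, Lin and Zeng \cite{JLZ} constructed smooth center-stable, center-unstable and center manifolds of $\CM$ for (GP) with $N=3$, under a decay condition on $U$. They proved uniqueness, and stability within the center manifold, under two non-degeneracy hypotheses. Their proof uses G\'erard's identification of $X_0$ with $S^1\times H^1\times\dot H^1$. This is not available in the plane, where the phase of a function in $X_0$ can be unbounded. To our knowledge, only the finite-dimensional stable and unstable manifolds had been constructed in the other cases, in spaces of smoother functions \cite{LWZ}.

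To state our results we describe the coordinates of Section \ref{S:coord}. Let $\CK$ be the space of real curl-free $L^2$ vector fields with Fourier support in the unit ball, and let $Z=\CK\times H^1$. For $\zeta=(A,w)\in Z$ put
\[
u_\zeta=e^{i\varphi}(U+w),\qquad\nabla\varphi=A,
\]
which is defined up to a constant phase. There is a closed subspace $X\subset Z$, with a projection $\pi:Z\to X$, such that each $u$ near $\CM$ is, up to symmetries, equal to $u_z$ for a unique small $z=z(u)\in X$. The tubes $\CN_\delta=\{u:\|z(u)\|<\delta\}$ form a basis of the symmetric $d_0$-neighborhoods of $\CM$ (Lemma \ref{L:tube}). The linearization $\CL_0$ of \eqref{eq} at $U$, acting on $H^1$, induces a group $e^{t\CA}$ on $X$.

\begin{lemma}\label{L:tri}
The eigenvalues of $\CL_0$ with positive real part have finite total algebraic multiplicity $d$. There is an invariant splitting $X=X^+\oplus X^c\oplus X^-$ with $\dim X^\pm=d$, such that $\pm\CA|_{X^\pm}$ has exactly these eigenvalues and $\|e^{t\CA}|_{X^c}\|\le C_\eta e^{\eta|t|}$ for every $\eta>0$.
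\end{lemma}

We assume from now on that $U$ is spectrally unstable, that is, $d\ge1$. Let $a^\pm:X\to\R^d$ be linear coordinates on $X^\pm$, extended by zero on the other two summands, and write $a^+\CA=Ma^+$. Let $z^{cs}$ and $z^{cu}$ be the components of $z$ in $X^c\oplus X^-$ and $X^c\oplus X^+$.

\begin{definition}\label{D}
A \emph{center-stable manifold} of class $C^k$, $k\ge1$, is a symmetric subset $\CW^{cs}$ of some $\CN_\delta$ with two properties.
\begin{enumerate}
\item If a solution stays in $\CN_\delta$ on a time interval and meets $\CW^{cs}$, then it lies in $\CW^{cs}$ on that interval.
\item Near $0$, the set $\{\zeta\in Z:u_\zeta\in\CW^{cs}\}$ is the zero set of a $C^k$ map $g$ into $\R^d$ with $g(0)=0$ and $Dg(0)=a^+\pi$.
\end{enumerate}
A \emph{center-unstable manifold} is defined with $a^-$ in place of $a^+$. A \emph{center manifold} is an intersection $\CW^{cs}\cap\CW^{cu}$.
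\end{definition}

Thus these manifolds contain $\CM$. In $X$ they are graphs $a^+=h^{cs}(z^{cs})$ and $a^-=h^{cu}(z^{cu})$, tangent to $X^c\oplus X^-$ and $X^c\oplus X^+$. With $z=z(u)$, set
\[
H^{cs}(u)=a^+z-h^{cs}(z^{cs}),\qquad H^{cu}(u)=a^-z-h^{cu}(z^{cu}).
\]

\begin{theorem}\label{T:main}
Let $N\in\{2,3,4\}$, let $U$ be spectrally unstable, and let $k\ge1$.
\begin{enumerate}
\item $\CM$ has center-stable and center-unstable manifolds of class $C^k$.
\item For any such manifolds and any $0<\lambda<\min\re\sigma(M)$ there are $C,\delta>0$ such that every solution that stays in $\CN_\delta$ on $[0,t]$ satisfies
\[
|H^{cu}(u(t))|\le Ce^{-\lambda t}|H^{cu}(u(0))|,\qquad
|H^{cs}(u(t))|\ge C^{-1}e^{\lambda t}|H^{cs}(u(0))| .
\]
In particular, a solution that stays in $\CN_\delta$ for all $t\ge0$ lies in $\CW^{cs}$, and $\CM$ is orbitally unstable.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:center}
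The two manifolds meet transversally in a $C^k$ center manifold $\CW^c$ of codimension $2d$, tangent to $X^c$. As long as they remain in $\CN_\delta$, orbits in $\CW^{cs}$ approach $\CW^c$ at the rate $e^{-\lambda t}$. The same holds backward in time in $\CW^{cu}$.
\end{corollary}

For (GP) with $N=3$ this recovers the main theorem of \cite{JLZ}, with smoothness in the same chart (Remark \ref{R:3D}). In the plane it applies, for example, to the slow waves of the cubic--quintic equation, whose instability was proved in \cite{LWZ}; see also \cite{dB}. We do not know a proof that planar (GP) itself has an unstable wave.

Our second result says exactly when the manifolds are unique. We call $\CM$ \emph{stable in} $\CW^{cs}$ if for each $\delta'>0$ there is $\delta>0$ such that solutions starting in $\CW^{cs}\cap\CN_\delta$ stay in $\CN_{\delta'}$ for all $t\ge0$. For $\CW^{cu}$ we use $t\le0$, and for $\CW^c$ we use $t\in\R$.

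\begin{theorem}\label{T:uniq}
Let $\CW$ be a center-stable manifold. All $C^1$ center-stable manifolds coincide near $\CM$ if and only if $\CM$ is stable in $\CW$. The same is true for center-unstable manifolds and for center manifolds.
\end{theorem}

Let $\CH(\zeta)$ be the energy--momentum functional of $u_\zeta$, normalized by $\CH(0)=0$ (see \eqref{H}). Let $Q$ be its Hessian at $0$, restricted to $X$.

\begin{theorem}\label{T:stab}
Assume one of the following.
\begin{enumerate}
\item[(i)] $Q$ has trivial kernel and Morse index $d$.
\item[(ii)] $\CH\ge0$ on some $C^1$ hypersurface of $Z$ through $0$, and some $\CN_\delta$ contains no equilibrium of \eqref{eq} outside $\CM$.
\end{enumerate}
Then $\CM$ is stable in $\CW^{cs}$, $\CW^{cu}$ and $\CW^c$, and the three manifolds are locally unique.
\end{theorem}

Condition (i) corresponds to the hypotheses (H1--2) of \cite{JLZ}. Condition (ii) allows $Q$ to have a kernel. Its first half holds for the waves of \cite{M}, which minimize $\CH$ under a Pohozaev constraint. For those waves, non-degeneracy is therefore replaced by isolation. We have not been able to remove isolation as well.

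Center-stable manifolds for dispersive equations go back to Bates and Jones \cite{BJ}; see also \cite{Sc,NS1,NS2}. Shatah and Zeng \cite{SZ} recently treated stable and unstable manifolds for quasilinear equations. Our proof uses several known ideas. Phases with square integrable gradient are used to describe $X_0$ in \cite{G2}, and in dimension one in \cite{KL}. Obtaining the trichotomy from the invariance of $Q$ is the idea of \cite{LWZ,LZ}. That trapped orbits lie on every center manifold is classical \cite{Ca,Si}, and Sijbrand \cite{Si} analyzed non-uniqueness for ODEs. The monotonicity argument for Theorem \ref{T:stab}(ii) is in the spirit of \cite{NS2}.

The difficulty in the plane is that the equation for $w$ contains the term $A\cdot\nabla w$, which loses a derivative. It can be gauged away, but only by the unbounded phase $\varphi$, and cutting it off destroys the gauge structure. We therefore leave the equation unchanged. To each orbit we attach a clock which starts if the orbit moves away from $\CM$, and we require a weighted average of $a^+$ to vanish when the clock runs out. This gives a manifold that is smooth under bounded variations of the phase. Removing the frequencies below $2^{-n}$ makes $\varphi$ bounded, at a cost $\sqrt n$ in each derivative, and moves the manifold by only $O(2^{-\kappa n})$. Smoothness on $Z$ then follows as in Bernstein's inverse approximation theorem. Prescribing a nonzero value for the average yields Theorem \ref{T:uniq}.

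Section \ref{S:coord} introduces the coordinates and Section \ref{S:lin} contains the linear estimates. The manifolds are constructed in Section \ref{S:Lip} and shown to be smooth in Section \ref{S:smooth}. Theorems \ref{T:uniq} and \ref{T:stab} are proved in Section \ref{S:uniq}. The Appendix compares our coordinates with the energy distance.

\smallskip
\noindent{\bf Notations.} Function spaces are real vector spaces, and $\la u,v\ra=\re\int u\bar v$. We write $U_y=U(\cdot+y)$, $H^\infty=\bigcap_sH^s$ and $Z^s=\CK\times H^s$. The $L^2$ projection onto the frequencies $|\xi|\le1$ is $\Pi$, and $B=\Pi L^2(\R^N,\R)$. Note that $\nabla B$ is dense in $\CK$.

\section{Coordinates near the traveling waves}\label{S:coord}

\subsection{Modulation}
By elliptic regularity, $\nabla U$ and $1-|U|^2$ belong to $H^\infty$, and so they vanish at infinity. No further decay is used. Also $|U|\not\equiv1$, since otherwise the phase of $U$ would be harmonic with gradient in $L^2$. Define $R:\R^N\times B\to H^\infty$ and its $L^2$ adjoint by
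\[
R(y,\psi)=y\cdot\nabla U+i\psi U,\qquad R^*w=\big(\la w,\nabla U\ra,\Pi\im(\bar Uw)\big).
\]
The adjoint is bounded on every $H^s$. If $R(y,\psi)=0$, then $y\cdot\nabla|U|^2=0$, so $y=0$. The analytic function $\psi$ then vanishes near infinity, so $\psi=0$. Since $(|U|^2-1)\Pi$ is compact, $R^*R$ is a compact perturbation of the identity, and hence invertible. Put
\[
X=\{(A,w)\in Z:R^*w=0\},\qquad \pi(A,w)=(A+\nabla\psi,\,w-R(y,\psi)),
\]
where $(y,\psi)=(R^*R)^{-1}R^*w$. Let $R_y$ be the operator $R$ formed with $U_y$.

\begin{lemma}\label{L:mod}
\begin{enumerate}
\item Let $s\in\{-1,0,1\}$. For $w$ small in $H^s$ there is a unique small $(y,\psi)\in\R^N\times B$ such that $w^\sharp=e^{-i\psi}(U+w)-U_y$ satisfies $R_y^*w^\sharp=0$. The maps $w\mapsto(y,\psi)$ and $w\mapsto w^\sharp\in H^s$ are smooth with bounded derivatives. The first has differential $(R^*R)^{-1}R^*$ at $0$.
\item Let $z=(A,w)$ and $z'=(A',w')$ be small in $Z^0$, with $R^*w=R^*w'=0$. If $u_z=u_{z'}(\cdot+y)$ up to a constant phase, then $y=0$ and $z=z'$.
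\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the implicit function theorem. In (2), $|U|-|U_y|$ is small in $L^2$. As $|U|-1$ is a nonzero $L^2$ function, $y$ is small. Write $e^{-i\psi}(U+w)=(U+w')(\cdot+y)$, where $\nabla\psi$ is small in $\CK$, hence in $L^\infty$. Then $e^{i\psi}-1$ is small in $L^2$ outside a fixed ball, and therefore uniformly small on $\R^N$. After subtracting a multiple of $2\pi$, $\psi$ is small in $B$. The uniqueness in (1) gives $(y,\psi)=0$.
\end{proof}

So $z(u)$ is well defined, and $z(u_\zeta)=(A+\nabla\psi,w^\sharp)(\cdot-y)$. Call a functional $\ff(A,w)=\la\alpha,A\ra+\la\beta,w\ra$ \emph{regular} if $\alpha\in\CK$ and $\beta\in H^\infty$. Moving the translation onto $\alpha$ and $\beta$, we see that
\begin{equation}\label{reg}
\zeta\mapsto\ff z(u_\zeta)\quad\text{is smooth near $0$ in }Z^{-1},\text{ with differential }\ff\pi\text{ at }0 .
\end{equation}

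\subsection{The equation and its Hamiltonian}
Write $v=U+w$ and $\nabla_A=\nabla+iA$. For $\varphi$ independent of time, $e^{i\varphi}v$ solves \eqref{eq} if and only if
\[
w_t=\CF(A,w):=i\nabla_A^2v+c\cdot\nabla_Av+if(|v|^2)v=-i\p_w\CH(A,w),
\]
where
\begin{equation}\label{H}
\begin{split}
\CH(A,w)={}&\frac12\int\Big(|\nabla_Av|^2-|\nabla U|^2+V(|v|^2)-V(|U|^2)-c\cdot A\,(|v|^2-1)\Big)\\
&+\la ic\cdot\nabla U,w\ra+\tfrac12\la ic\cdot\nabla w,w\ra .
\end{split}
\end{equation}
Both $\CH:Z\to\R$ and $\CF:Z\to H^{-1}$ are continuous polynomials. Integration by parts shows that $\CH$ is unchanged by translations of $(A,v)$ and by $(A,v)\mapsto(A+\nabla\psi,e^{-i\psi}v)$ with $\psi\in B$. Hence $\CH$ is a symmetric function of $u_\zeta$. Since $\p_w\CH(0)=0$ and $\nabla B$ is dense in $\CK$, gauge invariance gives $D\CH(0)=0$. The linearization $\CL=D\CF(0)$ is
\begin{equation}\label{L}
\CL(A,w)=\CL_0w+i(c\cdot A)U-2A\cdot\nabla U-(\operatorname{div}A)U .
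\end{equation}
The two invariances give
\[
\CL(\nabla\psi,w)=\CL_0(w+i\psi U),\qquad\CL\pi=\CL,\qquad D^2\CH(0)=Q\circ\pi .
\]
We define $\CA\zeta=\pi(0,\CL\zeta)$. On each $Z^s$ this is a bounded perturbation of $(A,w)\mapsto(0,i\Delta w+c\cdot\nabla w)$, so it generates a group. This group preserves $X$, and $\CA\pi=\pi\CA=\CA$.

\subsection{The flow along leaves}
Consider triples $p=(y,\theta,w)$, where $y\in\R^N$, $\theta$ is real with $\nabla\theta\in\CK$, and $w\in H^1$. Put
\[
u(p)=e^{i\theta}(U_y+w),\qquad[p]=\|(\nabla\theta,w)\|_Z .
\]
Let $\fB=\{\theta\in L^\infty:\nabla\theta\in\CK\}$, with norm $\|\theta\|_{L^\infty}+\|\nabla\theta\|_{L^2}$. It contains $B$ continuously. Two triples lie on the same \emph{leaf} if $\theta-\theta'\in\fB$. Each leaf is an affine space over $\R^N\times\fB\times H^1$, whose norm we use for $\|p-p'\|$. \emph{Derivatives in $p$ are always taken along leaves, and all bounds are uniform over the leaves.}

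If a symmetric function of $u_\zeta$ is smooth in $\zeta$ with bounded derivatives, then it is also smooth in $p$ with bounded derivatives. Indeed, one can translate and then absorb $U_y-U$ into $w$ for small $y$.

Let $S=C([-T,T],H^1)\cap L^q([-T,T],W^{1,r})$. Here $\frac2q+\frac Nr=\frac N2$, with $q=2\nu+2$ if $N=2$ and $q=2$ if $N\ge3$.

\begin{lemma}\label{L:flow}
For each $T>0$ and all sufficiently small $[p]$, equation \eqref{eq} has a solution $u(t)=e^{i\theta}(U_y+w(t))$ on $[-T,T]$ with $u(0)=u(p)$ and $\|e^{i\theta}w(\cdot)\|_S\le C_T[p]$. It is unique among solutions that are small in this norm. The map $p\mapsto w(\cdot)\in C([-T,T],H^1)$ is smooth with bounded derivatives, and $\CH$ is conserved.
\end{lemma}

\begin{proof}
The function $W=e^{i\theta}w$ solves
\[
W_t=(i\Delta+c\cdot\nabla)W+q_0+\sum_{1\le j+l\le2\nu+1}q_{jl}W^j\bar W^l .
\]
The coefficients $q_0\in H^1$ and $q_{jl}\in W^{1,\infty}$ are smooth in $(y,\theta)$ with bounded derivatives, and $\|q_0\|_{H^1}\le C\|\nabla\theta\|_{L^2}$. The linear terms are bounded on $H^1$. Consider a term of degree $n\ge2$. If $N=2$ or $(N,n)=(3,2)$, then $W^{1,r}\subset L^\infty$ bounds it in $L^1H^1$ by $C\|W\|_S^n$. Otherwise $2\le(n-1)N/2\le2N/(N-2)$. Then $W^{n-1}\in L^\infty L^{N/2}$, and the term is bounded in $L^2W^{1,r'}$ by $C\|W\|_S^n$. The Strichartz estimates \cite{KT} and the uniform contraction principle give everything except the conservation law.

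Write the equation as $W_t=-i(L_\infty W+n(W))$ with $L_\infty=-\Delta+ic\cdot\nabla$. Let $W_j=\Pi_jW$, where $\Pi_j$ is a smooth cut-off to frequencies $\lesssim2^j$. The time derivative of $\CH$ along $W_j$ is
\[
\la n(W_j)-\Pi_jn(W),\,-i(L_\infty W_j+\Pi_jn(W))\ra .
\]
The first factor tends to zero in the dual Strichartz norms above and in $L^2_{t,x}$. Hence the time integral tends to zero.
\end{proof}

By uniqueness, $u(t)$ depends only on $u(0)$. Applying Lemma \ref{L:mod}(1), centered at $y$, to $w(t)$ gives a triple $F_tp=(y+y',\theta+\psi,w^\sharp)$ which represents $u(t)$. The maps $F_t$, $|t|\le T$, preserve leaves and are smooth with bounded derivatives. They satisfy $F_tF_s=F_{t+s}$ and
\begin{equation}\label{disp}
\|F_tp-p\|\le C_T[p].
\end{equation}

\section{Linear analysis}\label{S:lin}

\subsection{The linearization at the wave}

\begin{lemma}\label{L:coer}
If $z_n\rightharpoonup0$ in $X$, then $Q(z_n)\ge c_0\|z_n\|^2-o(1)$, for a fixed $c_0>0$. Consequently there is a finite family $\ell$ of regular functionals with $|\ell z|\le\|z\|$ and
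\begin{align}
\|z\|^2&\le C\big(Q(z)+|\ell z|^2\big)&&\text{for all }z\in X,\label{coer}\\
\|z\|^2&\le C\big(\CH(z)+|\ell z|^2\big)&&\text{for small }z\in X.\label{coerH}
\end{align}
The $\CK$-components of these functionals can be taken with Fourier support away from $0$.
\end{lemma}

\begin{proof}
We have
\begin{align*}
Q(A,w)={}&\int|\nabla w+iAU|^2-f(|U|^2)|w|^2-2f'(|U|^2)(\re\bar Uw)^2-2c\cdot A\re\bar Uw\\
&+2\la\nabla U,iAw\ra+\la ic\cdot\nabla w,w\ra .
\end{align*}
Choose a smooth $\Omega$ with $|\Omega|\le1$ and $\Omega=\bar U/|U|$ near infinity. Drop the index $n$ and put $\omega=\Omega w=\omega_1+i\omega_2$. Along the sequence, $A$ and $w$ tend to zero in $L^2_{loc}$, so their products with bounded functions vanishing at infinity tend to zero in $L^2$. With $I=\int(1-|\Omega|^2)|\nabla w|^2$, this gives $\|w\|_{H^1}^2=I+\|\omega\|_{H^1}^2+o(1)$ and
\[
Q=I+\int|\nabla\omega_1|^2+2\omega_1^2+|\nabla\omega_2+A|^2-2\omega_1c\cdot(\nabla\omega_2+A)+o(1).
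\]
Since $|c|^2<2$, the integral controls $\|\omega_1\|_{H^1}^2+\|\nabla\omega_2+A\|_{L^2}^2$. The constraint $R^*w=0$ gives $\Pi\omega_2\to0$ in $L^2$. Hence $\|\nabla\omega_2+A\|_{L^2}^2\ge\|A\|_{L^2}^2+\frac12\|\omega_2\|_{H^1}^2-o(1)$, which proves the first claim.

Take functionals $\ell_1,\ell_2,\dots$ of the stated kind with dense span in $X^*$. If \eqref{coer} failed for every finite subfamily, there would be unit vectors $z_n\rightharpoonup0$ with $\limsup Q(z_n)\le0$, which is impossible. We then rescale $\ell$. Taylor's formula gives \eqref{coerH}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:tri}]
The map $\iota w=\pi(0,w)$ from $H^1$ to $X$ intertwines $e^{t\CL_0}$ and $e^{t\CA}$. It has dense range, and its kernel is spanned by the $\p_jU$. The form $Q(\iota w)=\la i\CL_0w,w\ra$ is conserved by $e^{t\CL_0}$, so $Q$ is conserved by $e^{t\CA}$. By \eqref{coer}, $\|e^{t\CA}z\|\le C\|z\|$ on the kernel of $\ell e^{t\CA}$, which has finite codimension. Thus the essential norm of $e^{t\CA}$ is bounded for $t\in\R$.

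We use the following consequence of \cite[Corollary IV.2.11 and Theorem V.3.1]{EN}. If a semigroup is bounded in the essential norm and $\eta>0$, then the spectrum of its generator in $\{\re\ge\eta\}$ consists of finitely many eigenvalues of finite algebraic multiplicity, and the semigroup is $O(e^{\eta t})$ on the complementary spectral subspace.

Letting $t\to-\infty$ shows that $Q$ vanishes on any finite sum of unstable generalized eigenspaces. By \eqref{coer}, $\ell$ is injective there. So their total sum $X^+$ is finite-dimensional. Reversing time gives $X^-$. The complementary spectral subspace $X^c$ has the stated bound.

As $\CA$ is invertible on $X^\pm$, the first component of each element of $X^\pm$ lies in $\nabla B$. Hence $X^\pm\subset\iota H^1$, and $\iota$ maps the corresponding generalized eigenspaces of $\CL_0$ bijectively onto $X^\pm$. By invariance, $X^\pm$ is $Q$-orthogonal to $X^\pm\oplus X^c$. If $\iota w\in X^\pm$ is also $Q$-orthogonal to $X^\mp$, then $\CL_0w=0$, so $\iota w=0$. Thus $Q$ pairs $X^+$ and $X^-$ non-degenerately. In particular $\CA|_{X^-}$ is similar to the transpose of $-\CA|_{X^+}$.
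\end{proof}

Let $e_j=(\nabla\psi_j,w_j)$, with $\psi_j\in B$, be the basis of $X^+$ dual to $a^+$. For $s\in\R^d$ we write $s\cdot e=\sum s_je_j$. When added to a triple $(y,\theta,w)$, this symbol means $(0,\sum s_j\psi_j,\sum s_jw_j)$ with both functions translated by $y$.

The components of $a^\pm\pi$ are regular. Indeed, the identity $a^+\pi\CA=Ma^+\pi$ shows that their $w$-components $\beta$ satisfy $\Delta\beta\in H^{s-1}$ whenever $\beta\in H^s$, and likewise for $a^-$. Moreover
\begin{equation}\label{low}
|a^+(A,0)|+|\ell(A,0)|\le C\big(\|A\|_{L^\infty}+\|\nabla A\|_{L^2}\big).
\end{equation}
For $\ell$ this follows from its Fourier support. For $a^+$ use $a^+=M^{-1}a^+\CA$ and \eqref{L}, which gives $\CA(A,0)=(\nabla(c\cdot A),0)-\iota(2A\cdot\nabla U+U\operatorname{div}A)$.

From now on $a$ denotes the function $a^+z(u)$. By \eqref{reg} and the chain rule, along solutions
\begin{equation}\label{a}
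\dot a=Ma+G(u),
\end{equation}
where $G$ is symmetric and $G(u_\zeta)$ is smooth on $Z$ and vanishes to second order at $0$. Hence $|G|\le C[p]^2$ and $\|DG(p)\|\le C[p]$.

\subsection{The linearization along nearby orbits}
When $\theta$ is unbounded, we cannot compare $DF_T(p)$ with the linear flow in operator norm. We use the conservation of $\CH$ instead.

\begin{lemma}\label{L:grow}
For each $\eta>0$ there are $T,\delta,C>0$ such that, if $p,p'$ lie on the same leaf and $[p],[p']<\delta$, then
\begin{align}
\|DF_T(p)v\|&\le\tfrac12e^{\eta T}\|v\|+C|Da(p)v|,\label{g1}\\
\|F_Tp-F_Tp'\|&\le e^{\eta T}\|p-p'\|+C|a(p)-a(p')|.\label{g2}
\end{align}
\end{lemma}

\begin{proof}
In this proof $C$ is independent of $T$, while $C_T$ and the constants in $O(\cdot)$ may depend on $T$. By translation take $y=0$. Absorbing $U_y-U$ into $w$, we may take $v=(0,\theta',w'(0))$. Let $w'(t)$ be the derivative of $w(t)$ in the direction $v$, and put $\xi(t)=\pi(\nabla\theta',w'(t))$. Then
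\begin{equation}\label{var}
\p_tw'=\CL\xi+O(\delta)\|v\|\quad\text{in }H^{-1},
\end{equation}
so $\xi(t)=e^{t\CA}\xi(0)+O(\delta)\|v\|$ in $Z^{-1}$.

Differentiate the conservation law for $\CH$ twice in the direction $v$. Since $D\CH=O(\delta)$ along the orbit and the second derivative of $w(t)$ is $O(1)\|v\|^2$, we get
\[
Q(\xi(t))=Q(\xi(0))+O(\delta)\|v\|^2=Q(e^{t\CA}\xi(0))+O(\delta)\|v\|^2 .
\]
As $\ell$ is continuous on $Z^{-1}$, \eqref{coer} and Lemma \ref{L:tri} yield, for $0\le t\le T$,
\[
\|\xi(t)\|\le C\|e^{t\CA}\xi(0)\|+O(\sqrt\delta)\|v\|\le Ce^{\eta t/2}\|v\|+C_T|a^+\xi(0)|+O(\sqrt\delta)\|v\| .
\]
Up to errors $O(\delta)\|v\|$, the variation of $w^\sharp$ is the second component of $\xi(T)$, and the variation of the modulation parameters is $(R^*R)^{-1}R^*w'(T)$. Integrating \eqref{var} therefore gives
\[
\|DF_T(p)v\|\le C\Big(\|v\|+\|\xi(T)\|+\int_0^T\|\xi\|\,dt\Big)+O(\delta)\|v\|.
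\]
Also $a^+\xi(0)=Da(p)v+O(\delta)\|v\|$. Choosing first $T$ large, with $e^{\eta T}\ge2$, and then $\delta$ small proves \eqref{g1}.

If $\|p-p'\|\ge2C_T\delta$, then \eqref{g2} follows from \eqref{disp}. Otherwise it follows from \eqref{g1} and Taylor's formula for $F_T$ and $a$, whose remainders are $O(\delta)\|p-p'\|$.
\end{proof}

\section{Construction of Lipschitz invariant manifolds}\label{S:Lip}

We treat center-stable manifolds. Center-unstable manifolds are obtained by reversing time. Fix $k\ge1$ and $0<\lambda<\min\re\sigma(M)$. Put $\eta=\lambda/(4k+4)$ and take $T$ from Lemma \ref{L:grow}. The parameter $\ep>0$ will be small. Constants $C$ do not depend on $\ep$, while constants $C_\ep$ may. Neither depends on the parameters $\sigma$ and $b$ below.

\subsection{The exit condition}
Let $\gamma:\R\to[0,1]$ be smooth, with $\gamma=0$ on $(-\infty,1]$ and $\gamma=1$ on $[4,\infty)$. To a solution with $u(0)\in\CN_\ep$ and a number $\sigma\in[0,\frac12]$ we attach the clock
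\begin{equation}\label{clock}
\dot m=\eta m+\gamma\big(|\ell z(u(t))|^2/\ep^2\big),\qquad m(0)=\sigma .
\end{equation}

\begin{lemma}\label{L:conf}
As long as $m\le2$, the solution exists and stays in $\CN_{C\ep}$.
\end{lemma}

\begin{proof}
We have $|\CH|\le C\ep^2$. While $z$ is small, \eqref{coerH} gives $\|z\|\le C\ep$ at all times when $|\ell z|\le2\ep$, and $t=0$ is such a time. The remaining times have total measure at most $2$, because $\dot m\ge1$ there. Apply Lemma \ref{L:flow} on intervals of length $2$ and use a continuity argument.
\end{proof}

Fix $0<\rho<\min(1,\eta)$ such that $\|e^{-tM}-I\|\le\frac12$ for $0\le t\le\rho/\eta$. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[1+\rho,\infty)$. Let $\tau_1$ and $\tau_2$ be the times at which $m=1$ and $m=1+\rho$. They are infinite if $m\equiv0$. Otherwise they are finite, and $\tau_2-\tau_1\le\rho/\eta<1$. For $b\in\R^d$ with $|b|\le2\ep^2$, put $G_b=G+Mb$ and
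\begin{equation}\label{Theta}
\begin{split}
\Theta_{\sigma,b}(u(0))&=a(0)-b+\int_0^\infty\chi(m)e^{-tM}G_b\,dt\\
&=-\int_0^\infty\chi'(m)\dot m\,e^{-tM}(a(t)-b)\,dt .
\end{split}
\end{equation}
The integrands are understood to vanish after $\tau_2$. The two expressions agree by \eqref{a}. If $\tau_2<\infty$, then
\begin{equation}\label{Lambda}
\Theta_{\sigma,b}=\Theta_{\sigma,0}-\Lambda b,\qquad\Lambda=-\int_0^\infty\chi'(m)\dot m\,e^{-tM}dt,\qquad\|\Lambda^{-1}\|\le2\|e^{\tau_1M}\|.
\end{equation}
Define
\[
\CW_b=\{u\in\CN_\ep:\Theta_{0,b}(u)=0\}.
\]
This set is symmetric and contains $\CM$. Suppose that a solution stays in $\CN_\ep$ on $[0,t]$ and $\sigma=0$. Then $m=0$ on $[0,t]$, and \eqref{Theta} gives $\Theta_{0,b}(u(t))=e^{tM}\Theta_{0,b}(u(0))$. So $\CW_b$ has property (1) of Definition \ref{D}.

\subsection{The Lipschitz graph}
Call $p$ \emph{admissible} if $[p]<\ep$ and $u(p)\in\CN_\ep$. Put $p(0)=p$, and $p(t)=F_{t-nT}F_T^np$ for $nT<t\le(n+1)T$. By \eqref{a}, as long as $m\le2$,
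\begin{equation}\label{LP}
a(t)-b=e^{tM}\Theta_{\sigma,b}+\int_0^t(1-\chi(m))e^{(t-s)M}G_b\,ds-\int_t^\infty\chi(m)e^{(t-s)M}G_b\,ds .
\end{equation}

\begin{lemma}\label{L:Lip}
Let $p,p'$ be admissible points of one leaf with $\Theta_{\sigma,b}(p)=\Theta_{\sigma',b'}(p')=0$. Put $\omega=|\sigma-\sigma'|+|b-b'|$ and $\tau=\min(\tau_2,\tau_2')$. Then
\begin{gather*}
|a(p)-a(p')|\le C(\ep\|p-p'\|+\omega),\\
\|p(t)-p'(t)\|\le Ce^{2\eta t}(\|p-p'\|+\omega)\qquad(t\le\tau).
\end{gather*}
\end{lemma}

\begin{proof}
Let $\Delta$ denote the difference between the quantities attached to the two orbits, and let
\[
\CD=\sup_{t\le\tau}e^{-2\eta t}\big(\|\Delta p(t)\|+\ep|\Delta m(t)|\big).
\]
This is finite by \eqref{disp}. Lemma \ref{L:conf} gives $|G_b|\le C\ep^2$ and $|\Delta G_b|\le C(\ep\|\Delta p\|+\omega)$. So for $s\le\tau$, the differences of $\chi(m)G_b$ and of $(1-\chi(m))G_b$ are at most $C(\ep\CD+\omega)e^{2\eta s}$.

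Subtract the two identities \eqref{LP} at a time $t\le\tau$. In the first integral only $s\ge t-1$ contributes. In the second, the part $s\le\tau$ is controlled because $2\eta\le\lambda/2$. For $s>\tau$, one of the two factors $\chi(m)$ vanishes and, by monotonicity, the other is at most $C|\Delta m(\tau)|$. That part is therefore at most
\[
C\ep^2|\Delta m(\tau)|e^{-\lambda(\tau-t)}\le C\ep\CD e^{2\eta t}.
\]
Altogether,
\begin{equation}\label{da}
|\Delta a(t)|\le C(\ep\CD+\omega)e^{2\eta t}.
\end{equation}
Iterating \eqref{g2}, and using the Lipschitz bound for $F_t$ between multiples of $T$, gives $\|\Delta p(t)\|\le C(\|\Delta p(0)\|+\ep\CD+\omega)e^{2\eta t}$. By \eqref{clock},
\[
\ep|\Delta m(t)|\le\omega e^{\eta t}+C\int_0^te^{\eta(t-s)}\|\Delta p(s)\|\,ds .
\]
Hence $\CD\le C(\|\Delta p(0)\|+\ep\CD+\omega)$. Absorb the term $C\ep\CD$ and use \eqref{da} at $t=0$.
\end{proof}

\begin{proposition}\label{P:graph}
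There are $C_1,C_2$ such that, with $r=\ep/C_1$, the following holds. For each $\zeta\in Z$ with $\|\zeta\|<r$, the equation $\Theta_{\sigma,b}(u_{\zeta+s\cdot e})=0$ has exactly one solution $s=h_{\sigma,b}(\zeta)$ with $|s|\le C_2r$. This solution is Lipschitz in $(\sigma,b)$ and along leaves, with constant $C$.
\end{proposition}

\begin{proof}
Take $C_2=2\|a^+\pi\|$, and $C_1$ so large that all these points are admissible. By \eqref{Theta} and dominated convergence, $\Theta_{\sigma,b}(u_{\zeta+s\cdot e})$ is continuous in $s$. It equals $s+a^+\pi\zeta+O(\ep^2)$. Brouwer's theorem, applied to $s\mapsto s-\Theta_{\sigma,b}$, gives a solution. Since the derivative of $a$ with respect to $s$ is $I+O(\ep)$, Lemma \ref{L:Lip} gives uniqueness and the Lipschitz bounds.
\end{proof}

Near $0$, therefore, $u_\zeta\in\CW_b$ if and only if $h_{0,b}(\zeta)=0$.

\subsection{Dynamics near a center-stable manifold}
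The next lemma concerns an arbitrary $C^1$ center-stable manifold $\CW$. We write $H=H^{cs}$.

\begin{lemma}\label{L:rep}
Fix $T_1>0$. As $\|z(u(0))\|\to0$, uniformly for $0\le t\le T_1$,
\[
H(u(t))=e^{tM}H(u(0))+o(1)|H(u(0))| .
\]
\end{lemma}

\begin{proof}
After a translation, $u(0)=u(p)$ with $p=(0,\theta,w)$ and $R^*w=0$. Put $H_0=H(u(0))$, $H_t=H(u(t))$ and $q=F_tp$. The triples $p^\flat=p-H_0\cdot e$ and $q^\flat=q-H_t\cdot e$ represent points of $\CW$, and so does $F_tp^\flat$. We have
\[
a(p)-a(p^\flat)=H_0,\qquad a(q)-a(q^\flat)=H_t,\qquad\|q^\flat-F_tp^\flat\|\le C(|H_0|+|H_t|).
\]
By \eqref{a}, $a(q)-a(F_tp^\flat)=e^{tM}H_0+o(1)|H_0|$. The functions $a(u_\zeta)$ and $g(\zeta)$ are $C^1$ with the same differential at $0$, and $g$ vanishes on $\CW$. Hence $|a(q^\flat)-a(F_tp^\flat)|\le o(1)(|H_0|+|H_t|)$. Subtracting gives the claim.
\end{proof}

Choose $T_1$ with $\|e^{-T_1M}\|\le\frac12e^{-\lambda T_1}$. In a small tube, $|H|$ is then multiplied by at least $e^{\lambda T_1}$ over each step of length $T_1$, and by at least $C^{-1}$ over a shorter step. This and its time reversal prove Theorem \ref{T:main}(2).

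\section{Smoothness of the manifolds}\label{S:smooth}

\subsection{Derivatives along leaves}

\begin{lemma}\label{L:der}
For $\sigma>0$, $h_{\sigma,b}$ is smooth along leaves. Its derivatives of order at most $k+1$ are bounded by $C_\ep$, uniformly in $\sigma$.
\end{lemma}

\begin{proof}
For $\sigma>0$ the clock reaches $2$ before time $\eta^{-1}\log(2/\sigma)$. So $\Theta_{\sigma,b}$ is smooth in $p$. Let $1\le j\le k+1$. Take a smooth curve of admissible points in a leaf, along which the $j$-th derivative of $\Theta_{\sigma,b}$ vanishes at a given point $p$. Let $v_l(t)$ and $\mu_l(t)$ be the $l$-th derivatives of $p(t)$ and $m(t)$ along the curve at that point, and put
\[
\CD_l=\sup_{t\le\tau_2}e^{-2l\eta t}\big(\|v_l(t)\|+\ep|\mu_l(t)|\big).
\]
Below, $E$ denotes a quantity bounded in terms of $\ep$ and $\CD_1,\dots,\CD_{j-1}$, with $E=0$ if $j=1$.

Differentiate \eqref{LP}, \eqref{clock} and $p((n+1)T)=F_Tp(nT)$ $j$ times. All the functions being composed have bounded derivatives. By the chain rule, the terms without $v_j$ or $\mu_j$ are therefore at most $Ee^{2j\eta t}$. Since $2j\eta\le\lambda/2$, we obtain for $t\le\tau_2$ and $(n+1)T\le\tau_2$
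\begin{align*}
|Da(p(t))v_j(t)|&\le(C\ep\CD_j+E)e^{2j\eta t},\\
\|v_j((n+1)T)\|&\le e^{\eta T}\|v_j(nT)\|+C|Da(p(nT))v_j(nT)|+Ee^{2j\eta nT},\\
\ep|\dot\mu_j-\eta\mu_j|&\le C\|v_j\|+Ee^{2j\eta t}.
\end{align*}
The second line uses \eqref{g1}. Summing as in Lemma \ref{L:Lip} gives
\begin{equation}\label{ind}
\CD_j\le C\|v_j(0)\|+E,\qquad|Da(p)v_j(0)|\le C\ep\|v_j(0)\|+E .
\end{equation}

Take $j=1$ and a line with direction $s\cdot e$. As $Da(p)(s\cdot e)=s+O(\ep)|s|$, \eqref{ind} shows that $\p_s\Theta_{\sigma,b}$ is invertible. By the implicit function theorem, $h=h_{\sigma,b}$ is smooth along leaves.

Now use the curve $\xi\mapsto p_0+\xi v+h(p_0+\xi v)\cdot e$, with $\|v\|=1$. Here $v_j(0)=D^jh(v,\dots,v)\cdot e$, plus $v$ when $j=1$. By induction on $j$, \eqref{ind} bounds $D^jh(v,\dots,v)$ and $\CD_j$ by $C_\ep$. Polarization completes the proof.
\end{proof}

\subsection{Unbounded phases}
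If $N=2$, let $P_n$ be the Fourier projection onto $|\xi|\ge2^{-n}$. If $N\ge3$, let $P_n=I$. By the Cauchy--Schwarz inequality on the Fourier side, $P_nA$ has a primitive $\theta_n$, linear in $A\in\CK$, with
\begin{equation}\label{log}
\|\theta_n\|_{\fB}\le C\sqrt n\,\|A\|_{L^2}\qquad(n\ge1).
\end{equation}

\begin{lemma}\label{L:Hol}
Let $|b|\le\ep^2$. There is $\kappa>0$ such that, with $\sigma_n=2^{-\kappa n}$, for all large $n$ and all $\|(A,w)\|<r$,
\[
|h_{0,b}(A,w)-h_{\sigma_n,b}(P_nA,w)|\le C_\ep\sigma_n .
\]
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_n$. By Proposition \ref{P:graph}, $|h_{0,b}-h_{\sigma,b}|\le C\sigma$. This settles the case $N\ge3$.

Let $N=2$ and $s=h_{\sigma,b}(A,w)$. Let $\vartheta_0$ be a primitive of $A-P_nA$, and put $\vartheta(t,x)=\vartheta_0(x+ct)$. Bernstein's inequality gives
\begin{equation}\label{Bern}
\|\nabla\vartheta\|_{L^\infty}+\|\nabla^2\vartheta\|_{L^2\cap L^\infty}\le C2^{-n}.
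\end{equation}
Let $u$ and $u'$ be the solutions with data $u(0)=u_{(A,w)+s\cdot e}$ and $u'(0)=e^{-i\vartheta_0}u(0)$. Start both clocks at $\sigma$. We consider the times at which both clocks are at most $2$. These satisfy $t\le\eta^{-1}\log(2/\sigma)$.

Since $\vartheta_t=c\cdot\nabla\vartheta$, the function $u''=e^{i\vartheta}u'$ solves \eqref{eq} up to the error
\[
e^{i\vartheta}\big(2\nabla\vartheta\cdot\nabla u'+(\Delta\vartheta)u'+i|\nabla\vartheta|^2u'\big).
\]
By \eqref{Bern} this is $O(2^{-n})$ in $L^2$. The difference $u-u''$ belongs to $H^1$ and vanishes at $t=0$. By Lemma \ref{L:flow}, $u$ and $u'$ are bounded in $L^{2\nu}_tL^\infty_x$ on unit time intervals. The $L^2$ energy estimate and Gronwall's inequality give
\[
\|u(t)-u''(t)\|_{L^2}\le Ce^{Ct}2^{-n}\le C\sigma^{-C}2^{-n}.
\]
We choose $\kappa$ so small that each quantity $\sigma^{-C}2^{-n}$ in this proof is at most $2^{-n/2}$, and take $\kappa\le\frac12$.

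By \eqref{reg} and Lemma \ref{L:mod}(2) in $Z^0$, the values of $a$ and $\ell z$ at $u$ and at $u''$ differ by at most $C\sigma^{-C}2^{-n}$. The difference $z(u'')-z(u')$ is a translate of $(\nabla\vartheta,0)$. So by \eqref{low} and \eqref{Bern}, their values at $u''$ and at $u'$ differ by at most $C2^{-n}$. It follows from \eqref{clock} that
\[
|a-a'|+|m-m'|+|\dot m-\dot m'|\le C_\ep\sigma^{-C}2^{-n}.
\]
In particular, for large $n$, both clocks pass $1+\rho$ before either reaches $2$.

Since $\Theta_{\sigma,b}(u(0))=0$, the second formula in \eqref{Theta} gives $|\Theta_{\sigma,b}(u'(0))|\le C_\ep\sigma^{-C}2^{-n}$. By \eqref{Lambda}, $\Theta_{\sigma,b'}(u'(0))=0$ for some $b'$ with $|b'-b|\le C_\ep\sigma^{-C}2^{-n}$. For large $n$ we have $|b'|\le2\ep^2$, and so $s=h_{\sigma,b'}(P_nA,w)$. The Lipschitz dependence on $b$ gives $|s-h_{\sigma,b}(P_nA,w)|\le C_\ep2^{-n/2}$.
\end{proof}

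\subsection{Proof of Theorem \ref{T:main}(1) and Corollary \ref{C:center}}
Fix $|b|\le\ep^2$. Put $h=h_{0,b}$ and $h^{(n)}(A,w)=h_{\sigma_n,b}(P_nA,w)$. By Lemma \ref{L:der} and \eqref{log}, $h^{(n)}$ is smooth on the ball of radius $r$ in $Z$, and $\|D^{k+1}h^{(n)}\|\le C_\ep n^{(k+1)/2}$. By Lemma \ref{L:Hol}, $|h^{(n)}-h|\le C_\ep2^{-\kappa n}$. We apply the Landau--Kolmogorov interpolation inequality on segments and polarize. On the ball of radius $r/2$ this gives
\[
\|D^j(h^{(n+1)}-h^{(n)})\|\le C_\ep\,n^{j/2}\,2^{-\kappa n(1-\frac j{k+1})},\qquad j\le k .
\]
These bounds are summable, so $h\in C^k$. Clearly $h(0)=0$.

To find $Dh(0)$, let $p=(0,\theta,w)$ represent a point of $\CW_b$, with $\theta\in\fB$ and $\|p\|$ small. Apply Lemma \ref{L:Lip} with $p'=0$. It gives $\|p(t)\|\le Ce^{2\eta t}\|p\|$, and the clock stays at zero, up to a time $t_*$ with $e^{2\eta t_*}\|p\|=\ep/C$. Since $\lambda\ge8\eta$, \eqref{a} yields
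\[
|a(p)|\le C\ep e^{-\lambda t_*}+C\int_0^{t_*}e^{(4\eta-\lambda)t}\|p\|^2dt\le C_\ep\|p\|^2 .
\]
Hence $Dh(0)=-a^+\pi$ on $\nabla\fB\times H^1$, and on all of $Z$ by density. With $g=-h$, we have proved that
\begin{equation}\label{allb}
\CW_b\text{ is a center-stable manifold of class }C^k\text{ for every }|b|\le\ep^2 .
\end{equation}
This proves Theorem \ref{T:main}(1).

The map $(a^+\pi,a^-\pi)$ is onto $\R^{2d}$, so the intersection $\CW^{cs}\cap\CW^{cu}$ is transversal. In $X$, the distance to $\CW^c$ is comparable to $|H^{cs}|+|H^{cu}|$. Corollary \ref{C:center} now follows from Theorem \ref{T:main}(2). \qed

\section{Uniqueness and stability}\label{S:uniq}

\begin{proof}[Proof of Theorem \ref{T:uniq}]
Suppose that $\CM$ is stable in $\CW$, and let $\CW'$ be another center-stable manifold. By Theorem \ref{T:main}(2), $\CW\cap\CN_\delta\subset\CW'$ for small $\delta$. Both are graphs over $X^c\oplus X^-$, so they agree near $\CM$.

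Conversely, suppose that there are $\delta'>0$ and $u_n\in\CW$, with $z(u_n)\to0$, whose forward orbits leave $\CN_{\delta'}$. Choose $\ep$ so small that $C\ep<\delta'$ in Lemma \ref{L:conf}, and take $0<|b|\le\ep^2$. For large $n$, the clock of $u_n$ with $\sigma=0$ runs out in finite time. By \eqref{Lambda}, $u_n$ cannot belong to both $\CW_0$ and $\CW_b$. So one of these differs from $\CW$ in every neighborhood of $\CM$. By \eqref{allb}, uniqueness fails.

Time reversal gives the center-unstable case. For center manifolds, the first argument applies in both time directions. In the second we may assume, after reversing time, that the orbits leave forward. We then use $\CW_0\cap\CW^{cu}$ and $\CW_b\cap\CW^{cu}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:stab}]
By time reversal and Theorem \ref{T:uniq}, it is enough to prove stability in $\CW^{cs}$. Let $r>0$ be small and let $\delta$ be much smaller, depending on $r$. Suppose that a solution starts in $\CW^{cs}\cap\CN_\delta$ and first reaches $\|z\|=r$ at a time $t_1>0$. By conservation, tangency and Theorem \ref{T:main}(2), on $[0,t_1]$ we have
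\begin{equation}\label{small}
|\CH|\le C\delta^2,\qquad|a^+z|+|a^-z|\le o(r)+C\delta=o(r).
\end{equation}

\emph{Case (i).} The space $X^+\oplus X^-$ carries $d$ negative directions of $Q$ and is $Q$-orthogonal to $X^c$. So $Q$ is positive on $X^c$, and it is coercive there by Lemma \ref{L:coer}. Then $\CH\ge r^2/C$ at time $t_1$, contrary to \eqref{small}.

\emph{Case (ii).} Let $\Sigma$ be the hypersurface. Then $D^2\CH(0)\ge0$ on $T_0\Sigma$, which forces $d=1$. Thus $M=\mu>0$ is a number, and $Q(z)=2\beta(a^+z)(a^-z)+Q(z^c)$ with $\beta\ne0$, where $z^c$ is the component in $X^c$.

By \eqref{reg}, for any regular $\ff$ the time derivative of $\ff z(u)$ at $u_\zeta$ equals $D\CH(\zeta)Y_\ff(\zeta)$. Here $Y_\ff=(0,i\nabla_w\ff z(u_\zeta))$ is a smooth vector field near $0$ in $Z$. Take $\ff=a^++(\operatorname{sgn}\beta)a^-$, and write $Y=Y_\ff$ and $K=D\CH\,Y$. Linearizing at $0$ gives
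\[
Q(z,\pi Y(0))=\mu\big(a^+z-(\operatorname{sgn}\beta)a^-z\big),\qquad\text{whence}\qquad Q(\pi Y(0))=-2\mu^2/|\beta|<0 .
\]
So $Y(0)$ is transversal to $\Sigma$, and every integral curve of $Y$ that starts near $0$ meets $\Sigma$. Along these curves $\CH$ has first derivative $K$ and second derivative at most $-c_1<0$. Therefore $\CH+K^2/(2c_1)\ge0$ near $0$, and
\[
\CV:=\CH+K^2/c_1\ge K^2/(2c_1).
\]
A nonnegative function with Lipschitz gradient satisfies $\|D\CV\|^2\le C\CV$ on a smaller ball. Consequently
\begin{equation}\label{Gl}
\|D\CH\|\le C\big(|K|+|\CH|^{1/2}\big).
\end{equation}

A zero of $\CV$ has $K=\CH=0$, so it is an equilibrium by \eqref{Gl}. By isolation, $\CV>0$ on a punctured ball of $X$. By Lemma \ref{L:coer}, $D^2\CV(0)|_X\ge0$ has a finite-dimensional kernel and is coercive on a complement. Minimizing $\CV$ over the complement reduces it to a continuous function on the kernel that is positive away from $0$. Hence $\CV$ has a positive infimum on every small shell $\{r_1\le\|z\|\le r_2\}$ with $r_1>0$.

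By \eqref{coerH} and \eqref{small}, $|\ell z(t_1)|\ge2r/C_3$ for a fixed $C_3>2$. Let $t_0<t_1$ be the last time at which $\|z\|=r/C_3$. Then $|\ell z(t_1)-\ell z(t_0)|\ge r/C_3$. On $[t_0,t_1]$, $\CV$ is bounded below by a positive constant depending only on $r$. For small $\delta$ it follows that $K^2>|\CH|$ there, so $K$ has a fixed sign. By \eqref{Gl}, $|\frac d{dt}\ell z|\le C|K|$ on this interval. Since $K=\frac d{dt}\ff z$,
\[
r/C_3\le C\int_{t_0}^{t_1}|K|\,dt=C|\ff z(t_1)-\ff z(t_0)|=o(r).
\]
This is a contradiction for small $r$.
\end{proof}

\appendix
\section{The tubes and the energy distance}

\begin{lemma}\label{L:tube}
For $u_n\in X_0$, we have $d_0(u_n,U)\to0$ after multiplication by suitable constant phases if and only if $u_n=u_{\zeta_n}$ with $\zeta_n\to0$ in $Z$.
\end{lemma}

\begin{proof}
If $\zeta_n\to0$, normalize $\varphi_n(0)=0$. Then $\varphi_n\to0$ locally uniformly, and $d_0(u_n,U)\to0$ by dominated convergence.

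Conversely, let $d_0(u_n,U)\to0$ and put $v_n=u_n-U$. Then $v_n\to0$ in $H^1_{loc}$, and $|v_n|^2\le C+2||u_n|^2-1|$, where $|u_n|^2-1$ converges in $L^2$. Hence $v_nj$ and $|v_n|^2j$ tend to $0$ in $L^2$ for each $j\in L^2\cap L^\infty$. Put $q_n=1+v_n\bar U$. Then
\[
|q_n|^2-1=|u_n|^2-|U|^2+|v_n|^2(|U|^2-1),\qquad u_n=Uq_n+(1-|U|^2)v_n .
\]
So $\nabla q_n$ and $|q_n|^2-1$ tend to $0$ in $L^2$, and $u_n-Uq_n\to0$ in $H^1$.

Let $\tilde q_n$ be the convolution of $q_n$ with a fixed mollifier. Then $q_n-\tilde q_n\to0$ in $H^1$ and $\nabla\tilde q_n\to0$ in $L^2\cap L^\infty$. It follows that $|\tilde q_n|-1\to0$ in $H^1\cap L^\infty$. Thus $\tilde q_n=|\tilde q_n|e^{i\vartheta_n}$ with $\nabla\vartheta_n\to0$ in $L^2$. Write $\vartheta_n=\varphi_n+\omega_n$, where $\nabla\varphi_n=\Pi\nabla\vartheta_n$ and $\omega_n\to0$ in $H^1$. Then $e^{-i\varphi_n}q_n-1\to0$ in $H^1$, and so $e^{-i\varphi_n}u_n-U\to0$ in $H^1$.
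\end{proof}

\begin{remark}\label{R:3D}
For $N=3$, the chart used in \cite{JLZ} is $u=1+v_1+iv_2-\frac12\chi_0(D)v_2^2$, with $(v_1,v_2)\in H^1\times\dot H^1$ and $\chi_0$ a low-frequency cut-off. Normalize $U\to1$ at infinity and put $\varphi=\Pi(v_2-\im U)\in L^6\cap L^\infty$. Expanding $e^{i\varphi}$ to second order gives
\[
u-e^{i\varphi}U=(1-\chi_0(D))\big(\varphi\im U+\tfrac12\varphi^2\big)+\text{terms smooth in $v$ with values in }H^1.
\]
The first term is smooth with values in $H^1$ as well, because the gradient of the bracket lies in $L^2$. So $v\mapsto(\nabla\varphi,e^{-i\varphi}u-U)$ is smooth into $Z$. Its differential at the wave, composed with $\pi$, equals $\iota$ on $H^1$. Composing with $g$ shows that our manifolds are $C^k$ submanifolds of codimension $d$ in that chart.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BJ} P. W. Bates and C. K. R. T. Jones, \emph{Invariant manifolds for semilinear partial differential equations}, Dynamics Reported 2 (1989), 1--38.
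\bibitem{BGS} F. B\'ethuel, P. Gravejat and J.-C. Saut, \emph{Existence and properties of travelling waves for the Gross--Pitaevskii equation}, Contemp. Math. 473 (2008), 55--103.
\bibitem{BS} F. B\'ethuel and J.-C. Saut, \emph{Travelling waves for the Gross--Pitaevskii equation I}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 70 (1999), 147--238.
\bibitem{dB} A. de Bouard, \emph{Instability of stationary bubbles}, SIAM J. Math. Anal. 26 (1995), 566--582.
\bibitem{Ca} J. Carr, \emph{Applications of Centre Manifold Theory}, Springer, 1981.
\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.
\bibitem{G1} P. G\'erard, \emph{The Cauchy problem for the Gross--Pitaevskii equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 23 (2006), 765--779.
\bibitem{G2} P. G\'erard, \emph{The Gross--Pitaevskii equation in the energy space}, Contemp. Math. 473 (2008), 129--148.
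\bibitem{GLQW} C. Gui, S. Lai, G. Qin and J. Wei, \emph{Planar Gross--Pitaevskii traveling waves at every subsonic speed}, arXiv:2609.08906.
\bibitem{JLZ} J. Jin, Z. Lin and C. Zeng, \emph{Invariant manifolds of traveling waves of the 3D Gross--Pitaevskii equation in the energy space}, Comm. Math. Phys. 364 (2018); arXiv:1711.07619.
\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.
\bibitem{KOPV} R. Killip, T. Oh, O. Pocovnicu and M. Visan, \emph{Global well-posedness of the Gross--Pitaevskii and cubic-quintic nonlinear Schr\"odinger equations with non-vanishing boundary conditions}, Math. Res. Lett. 19 (2012), 969--986.
\bibitem{KL} H. Koch and X. Liao, \emph{Conserved energies for the one dimensional Gross--Pitaevskii equation}, Adv. Math. 377 (2021); arXiv:1801.08386.
\bibitem{LWZ} Z. Lin, Z. Wang and C. Zeng, \emph{Stability of traveling waves of nonlinear Schr\"odinger equation with nonzero condition at infinity}, Arch. Ration. Mech. Anal. 222 (2016); arXiv:1405.2583.
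\bibitem{LZ} Z. Lin and C. Zeng, \emph{Instability, index theorem, and exponential trichotomy for linear Hamiltonian PDEs}, Mem. Amer. Math. Soc. 275 (2022).
\bibitem{M} M. Mari\c s, \emph{Traveling waves for nonlinear Schr\"odinger equations with nonzero conditions at infinity}, Ann. of Math. 178 (2013), 107--182.
\bibitem{NS1} K. Nakanishi and W. Schlag, \emph{Invariant manifolds around soliton manifolds for the nonlinear Klein--Gordon equation}, SIAM J. Math. Anal. 44 (2012), 1175--1210.
\bibitem{NS2} K. Nakanishi and W. Schlag, \emph{Global dynamics above the ground state energy for the cubic NLS equation in 3D}, Calc. Var. Partial Differential Equations 44 (2012), 1--45.
\bibitem{Sc} W. Schlag, \emph{Stable manifolds for an orbitally unstable nonlinear Schr\"odinger equation}, Ann. of Math. 169 (2009), 139--227.
\bibitem{SZ} J. Shatah and C. Zeng, \emph{Invariant manifolds for capillary waves and a class of quasilinear PDEs}, arXiv:2602.17844.
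\bibitem{Si} J. Sijbrand, \emph{Properties of center manifolds}, Trans. Amer. Math. Soc. 289 (1985), 431--469.
\end{thebibliography}
\end{document}
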